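\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\ff}{\mathsf{f}}
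\newcommand{\fn}{\mathsf{n}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\fw}{\mathsf{w}}
\newcommand{\fD}{\mathsf{D}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fM}{\mathsf{M}}
\newcommand{\Ph}{\Phi^{\mathrm{hom}}}
\newcommand{\Pin}{\Phi^{\mathrm{init}}}
\newcommand{\tsol}{\tau_{\mathrm{sol}}}
\newcommand{\timm}{\tau_{\mathrm{imm}}}
\newcommand{\tcol}{\tau_{\mathrm{col}}}
\newcommand{\hd}{\widehat{\delta}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp and global-in-time scaling limits for random growth with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic Laplacian growth model of Dembo and Yang, in which a reflecting Brownian motion adds a bump of size $\e$ to its boundary each time its local time grows by $\delta$. They proved that for $\e\ll\delta\ll1$ the interface converges to a geometric flow, until that flow ceases to be an embedding. We treat all $\delta>0$ and $\sC^1$ initial data. In the worst case over the starting point of the particle, the distance to the flow has exact order $\min\{1,(\e+\e/\delta)^{1/2}\}$. Thus $\delta\gg\e$ is necessary as well as sufficient. Above this threshold the fluctuations are Gaussian, and for $\sC^3$ data we identify the limits at and below it. We also go past blow-up: for almost every initial interface the flow exists for all time, and the growth model follows it through its singularities at the same rate. An example shows that ``almost every'' cannot be dropped.
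\end{abstract}

\maketitle

\section{Introduction}
In stochastic Laplacian growth, a set grows where a diffusing particle meets its boundary, or ``interface''. If every particle starts afresh from a fixed source, as in diffusion limited aggregation \cite{WS} and its internal version \cite{LBG}, the set is a Markov process. Excited and reinforced random walks have memory: a single particle carries on from where it last touched the interface, and neither the particle nor the set is Markov by itself. On the lattice, the shape theorem for the origin-excited walk was proved only recently \cite{BNPS}, and the one for the once-reinforced walk is open; see \cite{BP}. In the continuum, Dembo, Groisman, Huang and Sidoravicius \cite{DGHS} proved an averaging principle for star-shaped growth in which the particle is pushed a macroscopic distance inwards after each step.

Dembo and Yang \cite{DY} introduced a model with neither of these two restrictions. Its interface is a map $\Phi^\e$ from the boundary of a fixed compact set into $\R^d$. At rate $\e^{-1}$, a reflecting Brownian motion is run until its boundary local time has grown by $\delta$, and a smooth bump of size $\e$ and fixed profile is added where it stops. Their main theorem assumes that $\e\ll\delta\ll1$ and that the initial interface is a $\sC^{10}$ embedding. It says that $\Phi^\e$ converges in probability to a deterministic flow $\Ph$, for as long as this flow is an embedding. (The sequel \cite{DY2} derives a KPZ-type equation for a related height function model.) We know of no later improvement of this theorem. It leaves three questions.
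\begin{enumerate}
\item What happens if $\delta=\mathrm{O}(\e)$? It is suggested in \cite[Section 2.3]{DY} that $\delta\gg\e$ is optimal.
\item How large is $\Phi^\e-\Ph$? The coupling argument of \cite{DY} gives no rate.
\item Is there a scaling limit after blow-up? This is raised in \cite[Section 2.4]{DY}. The estimates there depend on the inverse Jacobian of the interface, so they break down when singularities form.
\end{enumerate}

We answer the first two questions, and we answer the third for almost every initial interface. The relevant parameter is
\begin{align}
\gamma:=\e+\e/\delta.
\end{align}
Theorem \ref{theorem:main} shows that the error has order $\min\{1,\gamma^{1/2}\}$, with Gaussian tails, uniformly in $\delta>0$. It needs only $\sC^1$ data, and it continues through self-intersections. Theorem \ref{theorem:clt} is the matching central limit theorem, and Theorem \ref{theorem:crit} identifies the limit when $\delta/\e$ stays bounded. Theorem \ref{theorem:global} gives the rate $\gamma^{1/2}$ on every bounded time interval, after an arbitrarily small Gaussian perturbation of the initial interface. Theorem \ref{theorem:reg} is its counterpart for deterministic data and a regularized metric.

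Before singularities form we use a Poisson equation, a classical tool in averaging \cite{BMP,KV} that also underlies \cite{DY2}. The input we must supply is Lipschitz dependence of the Dirichlet-to-Neumann semigroup on a $\sC^1$ interface, in supremum norm and with a constant that is integrable in time. After singularities form we have no such continuity. There we follow the idea of Anosov \cite{An} (see also \cite{Ki}) that an invariant volume can replace continuity if one discards a small set of initial data. Two observations make this possible here. Adding a bump preserves volume in the space of interfaces, and the spectral gap of the particle survives arbitrary degeneration of the interface.

\subsection{Notation}
We write $a\lesssim b$ if $|a|\leq Cb$. Constants $C,c>0$ may change from line to line. They never depend on $\e\in(0,1]$ or $\delta>0$. We set $\hd:=\delta/(1+\delta)=\e/\gamma$.

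As in \cite{DY}, $\bU\subseteq\R^d$ is compact and connected, with smooth boundary $M:=\partial\bU$ and a collar of length $3$. We take $d\geq2$, orient $M$, and denote its surface measure by $\Sigma$. The bump profile is a fixed kernel $\K\in\sC^\infty(M\times M,\R_{\geq0})$. We abbreviate $\sC^k=\sC^k(M,\R^d)$. The unadorned norm $\|\cdot\|$ is that of the Sobolev space $\sH:=H^\alpha(M,\R^d)$, where $\alpha>(d+1)/2$ is fixed but arbitrary. Thus $\sH$ embeds compactly in $\sC^1$, and our estimates in $\sH$ give estimates in every $\sC^k$. Finally, $\kappa:=\sup_y\|\K(\cdot,y)\|_{H^\alpha}$.

\section{Main results}
\subsection{The macroscopic flow equation}
We first write the flow of \cite{DY} in a form that does not require an embedding.

\begin{definition}
For $\Phi\in\sC^1$ and $y\in M$, define $\bN^\Phi(y)\in\R^d$ by
\begin{align*}
\bN^\Phi(y)\cdot v=\det\big(v,\dd\Phi(e_1),\ldots,\dd\Phi(e_{d-1})\big),\qquad v\in\R^d,
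\end{align*}
where $(e_i)$ is a positively oriented orthonormal basis of $T_yM$. Set
\begin{align*}
J^\Phi:=|\bN^\Phi|,\qquad \fn^\Phi:=\bN^\Phi/J^\Phi,\qquad A(\Phi):=\int_MJ^\Phi\,\dd\Sigma,\qquad \bT^\Phi:=J^\Phi\Sigma/A(\Phi),
\end{align*}
with $\fn^\Phi=0$ where $J^\Phi=0$. We call $\Phi$ an \emph{immersion} if $J^\Phi>0$ everywhere. We call it an \emph{embedding} if it is also injective and $\Phi(M)$ bounds a bounded connected domain with outward normal $\fn^\Phi$. Both conditions are open in $\sC^1$. The bump at $y$ and its mean are the following elements of $\sH$:
\begin{align}
\ff^\Phi(y):=\K(\cdot,y)\fn^\Phi(y),\qquad \fb(\Phi):=\int_M\ff^\Phi\,\dd\bT^\Phi=\frac1{A(\Phi)}\int_M\K(\cdot,y)\bN^\Phi(y)\,\Sigma(\dd y).\label{eq:b}
\end{align}
\end{definition}

The flow is
\begin{align}
\Ph(t)=\Pin+\int_0^t\fb(\Ph(s))\,\dd s.\label{eq:flow}
\end{align}
For embeddings this is equation (2.1) of \cite{DY}. Since $\bN^\Phi$ is a polynomial in $\dd\Phi$, only the vanishing of the \emph{total} area can stop it.

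\begin{theorem}\label{theorem:flow}
Let $\Pin\in\sC^1$ and $A(\Pin)>0$. Then \eqref{eq:flow} has a unique maximal solution in $\{A>0\}$, defined on an interval $[0,\tcol)$. If $\tcol<\infty$, then $A(\Ph(t))\to0$ as $t\uparrow\tcol$. If $\Pin$ is an embedding and $\K$ is positive semi-definite, then $\tcol=\infty$.
\end{theorem}

Let $\tsol\leq\timm\leq\tcol$ be the lifetimes of $\Ph$ as an embedding and as an immersion. The first of these is the blow-up time in \cite{DY}.

\subsection{The microscopic random growth model}
\begin{definition}\label{definition:model}
Start from $z_0\in M$ and $\Phi_0=\Pin$. Given the past, let
\begin{align}
z_{k+1}\sim P^{\Phi_k}_\delta(z_k,\cdot),\qquad \Phi_{k+1}:=\Phi_k+\e\,\ff^{\Phi_k}(z_{k+1}).\label{eq:chain}
\end{align}
Set $\Phi^\e(t):=\Phi_{\cN(t)}$, where $\cN$ is an independent Poisson process of rate $\e^{-1}$. Here $P^\Phi_\delta(z,\cdot)$ is the law of a reflecting Brownian motion started at $z$ and stopped when its boundary local time equals $\delta$. We consider two versions of this motion.
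\begin{enumerate}
\item \emph{The collar version}, for immersions. Let $\fh^\Phi$ be the pullback to $M$ of the Euclidean metric. Fix a smooth $\chi:\R\to[0,1]$ with $\chi(r)=0$ for $r\leq\frac12$ and $\chi(r)=1$ for $r\geq1$. On the collar $M\times[0,1]\subseteq\bU$, where $r$ is the distance to $M$, put
\begin{align}
\mathsf g^\Phi:=(1-\chi(r))\fh^\Phi+\chi(r)\fh^{\mathrm{Id}}+\dd r^2.\label{eq:metric}
\end{align}
Let $\mathsf g^\Phi$ be Euclidean elsewhere. The particle moves in $(\bU,\mathsf g^\Phi)$.
\item \emph{The Euclidean version}, for embeddings. The particle moves in the Euclidean domain bounded by $\Phi(M)$, and $\Phi(M)$ is identified with $M$ through $\Phi$.
\end{enumerate}
The chain is killed if it leaves the immersions, respectively the embeddings.
\end{definition}

The collar version is \cite[Definition 2.4]{DY}, and the Euclidean version is the picture that motivates it. The two geometries are not isometric, since $M$ is totally geodesic for $\mathsf g^\Phi$.

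In both versions $P^\Phi_t=\exp(-t\Lambda^\Phi)$, where $\Lambda^\Phi$ is the Dirichlet-to-Neumann operator \cite{Hsu}, \cite[Section 6.2]{FOT}. This is the self-adjoint operator on $L^2(J^\Phi\Sigma)$ with quadratic form
\begin{align}
\mathcal Q^\Phi(g):=\inf\{\cE^\Phi(u,u):u|_M=g\},\qquad \cE^\Phi(u,u):=\int|\nabla u|^2\,\dd\mathrm{vol},\label{eq:form}
\end{align}
where gradient and volume are those of the space in which the particle moves. We take this as the definition of $P^\Phi_t$, because it makes sense for $\sC^1$ maps. By Proposition \ref{prop:semigroup}, it determines $P^\Phi_t(z,\cdot)$ for every $z$.

\subsection{Convergence $\Phi^\e\to\Ph$ and its failure}
In this subsection $\Pin\in\sC^1$ is an immersion and $\tau_*:=\timm$ in the collar version, while $\Pin$ is an embedding and $\tau_*:=\tsol$ in the Euclidean version. Given $T>0$, define
\begin{align*}
\fD:=1\wedge\sup_{t\leq T}\|\Phi^\e(t)-\Ph(t)\|,
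\end{align*}
with $\fD:=1$ if one of the two processes is not defined up to time $T$.

\begin{theorem}\label{theorem:main}
Take either version of the model, and let $0<T<\tau_*$.
\begin{enumerate}
\item There are $C,c>0$ such that for all $\e\in(0,1]$, $\delta>0$, $z_0\in M$ and $u>0$,
\begin{align}
\Pb(\fD\geq u)\leq C\exp(-cu^2/\gamma).\label{eq:main}
\end{align}
\item Suppose $\K\not\equiv0$. The set of $z_0$ with $\ff^{\Pin}(z_0)\neq\fb(\Pin)$ is open and non-empty. For each such $z_0$ there are $C,c>0$ such that for all sufficiently small $\e$ and all $\delta>0$,
\begin{align*}
c\min\{1,\gamma^{1/2}\}\leq\E\fD\leq C\min\{1,\gamma^{1/2}\}.
\end{align*}
In particular, $\fD\to0$ in probability as $\e\to0$ if and only if $\delta/\e\to\infty$.
\end{enumerate}
\end{theorem}

Part (1) contains \cite[Theorem 2.6]{DY}, including its claim about blow-up times, because embeddings form an open set. The condition in part (2) holds for every $z_0$ if $\K(x,\cdot)$ has a positive maximum at $x$ for each $x$.

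We next describe the fluctuations. For $g:M\to\R$ write $\bar g=\int g\,\dd\bT^\Phi$ and $\tilde g=g-\bar g$, and define
\begin{align*}
\mathcal V^\Phi_\delta(g):=\hd\,\Big\{\bar g^2+\int\tilde g\,\coth(\delta\Lambda^\Phi/2)\tilde g\,\dd\bT^\Phi\Big\}.
\end{align*}
Its limits at $\delta=0$ and $\delta=\infty$ are $\mathcal V^\Phi_0(g):=2\int\tilde g\,(\Lambda^\Phi)^{-1}\tilde g\,\dd\bT^\Phi$ and $\mathcal V^\Phi_\infty(g):=\int g^2\dd\bT^\Phi$.

\begin{theorem}\label{theorem:clt}
Take either version, any $z_0$, and $T<\tau_*$. Suppose $\gamma\to0$ and $\delta\to\delta_0\in[0,\infty]$. Then $\gamma^{-1/2}(\Phi^\e-\Ph)$ converges in law in the Skorokhod space $\mathscr D([0,T],\sH)$ to the solution of
\begin{align}
Y(t)=\int_0^tD\fb(\Ph(s))Y(s)\,\dd s+W(t).\label{eq:Y}
\end{align}
Here $W$ is the continuous centered Gaussian process in $\sH$ with independent increments and
\begin{align*}
\E\langle W(t),\phi\rangle^2=\int_0^t\mathcal V_{\delta_0}^{\Ph(s)}\big(\langle\ff^{\Ph(s)},\phi\rangle\big)\,\dd s,\qquad\phi\in\sH.
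\end{align*}
\end{theorem}

Limits of the form \eqref{eq:Y} go back to \cite{Kh}, and noise with covariance $\Lambda^{-1}$ appears in \cite{DY2}.

Now suppose $\delta/\e\to\lambda<\infty$. For $\lambda=0$, let $\Phi^{(0)}$ solve $\partial_t\Phi=\ff^\Phi(z_0)$ from $\Pin$; the particle is pinned. For $\lambda>0$, let $\mathbf x$ be a reflecting Brownian motion for the moving metric $\mathsf g^\Psi$ which pushes the interface through its local time $\bL$, according to $\dd\Psi=\lambda^{-1}\ff^\Psi(\mathbf x)\,\dd\bL$. Let $\Phi^{(\lambda)}(t)$ be the value of $\Psi$ when $\bL=\lambda t$. We construct this process in Section \ref{section:crit}.

\begin{theorem}\label{theorem:crit}
Take the collar version, a $\sC^3$ immersion $\Pin$, and any $z_0$. Suppose $\e\to0$ and $\delta/\e\to\lambda\in[0,\infty)$. Given $T,a>0$, let $\tau:=T\wedge\inf\{t:\min J^{\Phi^{(\lambda)}(t)}\leq a\}$. There are couplings under which
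\begin{align*}
\sup_{t\leq\tau}\|\Phi^\e(t)-\Phi^{(\lambda)}(t)\|\to0\quad\text{in probability.}
\end{align*}
If $\lambda>0$ and $\K\not\equiv0$, then $\Phi^{(\lambda)}$ is not deterministic on any interval $[0,t]$ with $t>0$.
\end{theorem}

\subsection{Global-in-time results}
We now work in the collar version and no longer kill the chain. If $\Phi$ is not an immersion, then $\mathsf g^\Phi$ degenerates on part of the collar. We keep \eqref{eq:form} as the definition of $P^\Phi_t$, and integrate over the region where $\mathsf g^\Phi$ is non-degenerate. Appendix \ref{section:appendix} has the details.

Fix $\alpha'>\alpha+d/2$ and $\sigma>0$, which may be arbitrarily small. Let $\xi$ be the image under $\sigma(1-\Delta_M)^{-\alpha'/2}$ of an $\R^d$-valued white noise on $M$. It is a Gaussian element of $\sH$.

\begin{theorem}\label{theorem:global}
Take any $\K$ and any $\Phi_*\in\sC^1$. Let $\Pin=\Phi_*+\xi$ and, given $\Pin$, let $z_0$ have law $\bT^{\Pin}$. Then $\tcol=\infty$ almost surely. Moreover, for every $T<\infty$ there are events $G_1\subseteq G_2\subseteq\cdots$, determined by $\Pin$, with $\Pb(G_R)\to1$ and
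\begin{align*}
\Pb(G_R\cap\{\fD\geq u\})\leq C_R\exp(-c_Ru^2/\gamma)\qquad\text{for all }\e\in(0,1],\ \delta>0,\ u>0.
\end{align*}
In particular, $\gamma^{-1/2}\fD$ is tight.
\end{theorem}

By Borel--Cantelli, along any sequence of parameters with $\gamma_n\log n\to0$, convergence on all bounded time intervals holds for almost every fixed $(z_0,\Pin)$. The proof uses only reversibility of $P^\Phi_\delta$ and a spectral gap. Any other measurable rule at degenerate interfaces with these two properties gives the same result.

For a prescribed initial interface, one can instead regularize, in the spirit of a proposal in \cite[Section 2.4]{DY}. Given $\eta\in(0,1]$, obtain $\fh^\Phi_\eta$ from $\fh^\Phi$ by raising to $\eta^2$ each eigenvalue (relative to $\fh^{\mathrm{Id}}$) that is smaller than $\eta^2$. The \emph{regularized version} uses $\fh^\Phi_\eta$ in \eqref{eq:metric}, so that $\Lambda^\Phi$ acts on $L^2$ of the area measure of $\fh^\Phi_\eta$. It coincides with the collar version until a singular value of $\dd\Phi^\e$ drops below $\eta$.

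\begin{theorem}\label{theorem:reg}
Take the regularized version, any $z_0$, any $\Pin\in\sC^1$ with $A(\Pin)>0$, and $T<\tcol$. There is $C$ such that for every $\eta\in(0,1]$,
\begin{align*}
\Pb(\fD\geq C\eta)\leq C_\eta\exp(-c_\eta/\gamma).
\end{align*}
Hence $\fD\to0$ in probability if $\gamma\to0$ and $\eta\to0$ sufficiently slowly.
\end{theorem}

For embeddings and positive semi-definite $\K$, this covers every $T<\infty$. For general $\K$, a global theorem for \emph{all} initial data is false, as Section \ref{subsection:collapse} shows.

We do not know whether the unregularized model converges on $[\timm,\tcol)$ for every initial interface, and we do not extend Theorem \ref{theorem:clt} past $\timm$. We also note that after $\tsol$ our interfaces are parametrized surfaces which may pass through themselves. We do not treat the different model in which colliding sheets merge.

\subsection{Organization of the paper}
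Section \ref{section:examples} gives two examples, and Section \ref{section:hom} states three homogenization estimates. Assuming these, we prove the theorems in Sections \ref{section:flow}--\ref{section:global}. The estimates themselves are proved in Sections \ref{section:homproof} and \ref{section:semigroup}. Appendix \ref{section:appendix} deals with degenerate metrics.

\section{Some examples}\label{section:examples}
Let $\bU$ be a disc, parametrize $M$ by the angle $x$, and identify $\R^2$ with $\mathbb C$. Then $\bN^\Phi\dd\Sigma=-i\Phi'(x)\,\dd x$. If $\K(x,y)=\sum_nK_ne^{in(x-y)}$, the time change $\dd s=2\pi\,\dd t/A(\Ph(t))$ makes \eqref{eq:flow} linear. The $n$-th Fourier coefficient of the interface is multiplied by $\exp(nK_ns)$.

\subsection{A convex interface that forms a cusp}
Take the heat kernel $K_n=e^{-\theta n^2}$ with $0<\theta<\frac13\log2$, and $\Pin=e^{ix}+ae^{2ix}$ with $0<a<\frac14$. This curve is strictly convex, and it is as close to a circle as we wish. Since $2K_2>K_1$, the ratio of the two coefficients reaches $\frac12$ in finite time, and then $\partial_x\Ph$ vanishes at $x=\pi$. So convexity does not prevent blow-up, even for the heat kernel; compare the end of \cite[Section 2.4]{DY}. Here $\timm<\infty=\tcol$, and the flow continues as a lima\c{c}on with an inner loop.

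\subsection{No deterministic limit after collapse}\label{subsection:collapse}
Take $\K(x,y)=1-\cos(x-y)$ and $\Pin=e^{ix}$. Then $\Ph(t)=(1-t/2)e^{ix}$ and $\timm=\tcol=2$. Consider the collar version with $\delta=1$, $\e<1$ and $z_0$ uniform. \emph{We claim that $\Phi^\e(t)$ has no deterministic limit for any $t>2$.}

Up to an additive constant, $\Phi_k=a_ke^{ix}+b_ke^{-ix}$. Write $y=z_{k+1}$ and $\fn=\fn^{\Phi_k}(y)$. One step adds $-\frac\e2e^{-iy}\fn$ to $a_k$ and $-\frac\e2e^{iy}\fn$ to $b_k$. Set $q_k:=|b_k|^2-|a_k|^2$ and $\rho_k:=|a_k|+|b_k|\geq|q_k|^{1/2}$. Since $|\Phi_k'(y)|\fn=a_ke^{iy}-b_ke^{-iy}$, we find
\begin{align}
q_{k+1}-q_k=\e|\Phi_k'(y)|,\qquad \rho_k+\rho_{k+1}\geq\e.\label{eq:q}
\end{align}
While $q_k<0$, the variable $b_{k+1}$ has no atoms, and neither does $q_{k+1}$ if $b_k\neq0$. Hence almost surely $q_k\neq0$ for all $k$, which means that every $\Phi_k$ is an immersion.

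With probability bounded below, the particle gains local time $1$ before reaching depth $\frac12$, and takes at least unit time to do so. Meanwhile its horizontal part is an independent Brownian motion on a circle of length $A(\Phi_k)$. On bounded time intervals this gives $P^{\Phi_k}_1(z,\cdot)\geq c\bT^{\Phi_k}$. Also $|\Phi_k'|\geq\rho_k/2$ on a set of $\bT^{\Phi_k}$-measure at least $\frac12$.

Let $F(q):=\int_0^q(|v|^{1/2}+\e)^{-1}\dd v$, so that $|F(q)|\leq2|q|^{1/2}$. By \eqref{eq:q}, $F(q_k)$ increases in $k$. If $\rho_k\geq\e/2$, which holds at least every other step, then $\rho_k\geq(|q_k|^{1/2}+\e)/3$. In that case $F(q_k)$ gains at least $c\e$ with conditional probability at least $c$. Apply Azuma's inequality on $[t_0,t]$, and Theorem \ref{theorem:main} at a time $t_0<2$. With probability tending to one,
\begin{align*}
2|b_{\cN(t)}|\geq F(q_{\cN(t)})\geq c(t-t_0)-(2-t_0)-\mathrm o(1).
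\end{align*}
For $t_0$ near $2$, this keeps $|b_{\cN(t)}|$ away from zero. But the law of the process is invariant under $\Phi\mapsto e^{-i\theta}\Phi(\cdot+\theta)$, which rotates $b_k$ by $-2\theta$. The claim follows.

\section{Homogenization}\label{section:hom}
The quantity to be controlled is the flux error
\begin{align*}
\fS_n:=\e\sum_{k<n}\big\{\ff^{\Phi_k}(z_{k+1})-\fb(\Phi_k)\big\}.
\end{align*}
Let $j^\Phi:=J^\Phi$ in the collar and Euclidean versions, and let $j^\Phi$ be the area density of $\fh^\Phi_\eta$ in the regularized version. Let $\Pi^\Phi g$ be the mean of $g$ under the normalization of $j^\Phi\Sigma$, and set $\widetilde P^\Phi_t:=P^\Phi_t-\Pi^\Phi$. We write $\|\cdot\|_{\mathrm{op}}$ for the operator norm on bounded functions, and fix $\beta:=1/(32d)$.

\begin{prop}\label{prop:semigroup}
Take a compact subset of $\sC^1$, consisting of immersions in the collar version and of embeddings in the Euclidean version. In the regularized version it is arbitrary, and $\eta$ is fixed. This set has a bounded neighborhood $\sO$ with the following properties. For $\Phi\in\sO$, the operator $\Lambda^\Phi$ has spectral gap at least $c$, and $P^\Phi_t$ maps bounded functions to continuous ones. For $\Phi,\Psi\in\sO$, $t>0$ and $\zeta\geq1$,
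\begin{gather}
\|\widetilde P^\Phi_t\|_{\mathrm{op}}\lesssim e^{-ct},\qquad\|\widetilde P^\Phi_t-\widetilde P^\Psi_t\|_{\mathrm{op}}\lesssim t^{\beta-1}e^{-ct}\|\Phi-\Psi\|_{\sC^1},\label{eq:sg}\\
\|\zeta(\zeta+\Lambda^\Phi)^{-1}g-g\|_\infty\lesssim\zeta^{-\beta}\|g\|_{\mathrm{Lip}}.\label{eq:feller}
\end{gather}
\end{prop}

Let $(\fw^\Phi)_{\Phi\in\sO}$ be continuous functions from $M$ to a separable Hilbert space. We call this family \emph{regular} if, in supremum norm, it is bounded and Lipschitz in $\Phi\in\sC^1$. Define
\begin{align*}
\fu^\Phi:=\sum_{i\geq1}\widetilde P^\Phi_{i\delta}\fw^\Phi,\qquad\fv^\Phi:=\fw^\Phi-\Pi^\Phi\fw^\Phi+\fu^\Phi,\qquad\text{so that}\qquad P^\Phi_\delta\fv^\Phi=\fu^\Phi.
\end{align*}
The bounds \eqref{eq:sg} extend to vector-valued functions by pairing with unit vectors. Both are decreasing and integrable in $t$. Therefore $\delta\fu^\Phi$ \emph{is regular, uniformly in} $\delta$. Let $\varrho:=\min\{k:\Phi_k\notin\sO\}$, abbreviate $\fw_k=\fw^{\Phi_k}$ and so on, and set
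\begin{align*}
\fS_n[\fw]:=\e\sum_{k<n\wedge\varrho}\big\{\fw_k(z_{k+1})-\Pi^{\Phi_k}\fw_k\big\},\qquad\fM_n[\fw]:=\e\sum_{k<n\wedge\varrho}\big\{\fv_k(z_{k+1})-\fu_k(z_k)\big\}.
\end{align*}
The second sum is a martingale.

\begin{prop}\label{prop:hom}
For a regular family and $T<\infty$, we have for all $u>0$
\begin{align*}
\max_{n\leq T/\e}\|\fS_n[\fw]-\fM_n[\fw]\|\lesssim\e/\delta,\qquad\Pb\Big(\max_{n\leq T/\e}\|\fS_n[\fw]\|\geq u\Big)\lesssim e^{-cu^2/\gamma}.
\end{align*}
The constants depend on $\fw$ only through its bound and its Lipschitz constant.
\end{prop}

The last estimate concerns the setting of Theorem \ref{theorem:global}, and it involves no stopping. Let $\mu$ be the law of $\Pin$, and define a finite measure and an event by
\begin{align*}
\mathfrak m(\dd z,\dd\Phi):=J^\Phi(z)\,\Sigma(\dd z)\,\mu(\dd\Phi),\qquad F_R:=\{\|\xi\|\leq R,\ A(\Pin)\geq1/R\}.
\end{align*}

\begin{prop}\label{prop:anosov}
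Fix $R,T<\infty$. For all $k\leq T/\e$, measurable sets $B$, and $u>0$,
\begin{align*}
\Pb(F_R\cap\{(z_k,\Phi_k)\in B\})\lesssim\mathfrak m(B),\qquad\Pb\Big(F_R\cap\Big\{\max_{n\leq T/\e}\|\fS_n\|\geq u\Big\}\Big)\lesssim e^{-cu^2/\gamma}.
\end{align*}
\end{prop}

\section{Proof of Theorem \ref{theorem:flow}}\label{section:flow}
\subsection{Preliminary estimates}
By \eqref{eq:b} we have $\|\fb\|\leq\kappa$. For $\Phi,\Psi$ of positive area in a bounded subset of $\sC^1$,
\begin{align}
\|\fb(\Phi)-\fb(\Psi)\|\leq\frac{2\kappa\|\bN^\Phi-\bN^\Psi\|_{L^1(\Sigma)}}{\max\{A(\Phi),A(\Psi)\}}\lesssim\frac{\|\Phi-\Psi\|_{\sC^1}}{\max\{A(\Phi),A(\Psi)\}}.\label{eq:blip}
\end{align}
Only one of the two areas needs a lower bound. This will matter in Section \ref{section:global}.

\begin{lemma}\label{lemma:stability}
Let $t\leq T$ and $t<\tcol$. Suppose $\max\{A(\Phi_{\lfloor s/\e\rfloor}),A(\Ph(s))\}\geq a>0$ for all $s\leq t$. Then, with a constant that depends on $a$, $T$ and $\|\Pin\|_{\sC^1}$,
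\begin{align*}
\|\Phi_{\lfloor t/\e\rfloor}-\Ph(t)\|\lesssim\e+\max_{n\leq t/\e}\|\fS_n\|.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{eq:chain}, $\Phi_n=\Pin+\int_0^{n\e}\fb(\Phi_{\lfloor s/\e\rfloor})\,\dd s+\fS_n$. Both paths stay within $\kappa T$ of $\Pin$. Subtract \eqref{eq:flow}, then use \eqref{eq:blip} and Gronwall's inequality.
\end{proof}

Take $T<T'<\tcol$ and let $\Theta:=\sup_{t\leq T}|\e\cN(t)-t|$. The flow is Lipschitz in time, and $\fD\leq1$ covers the case $\Theta>T'-T$. So, if the chain survives $T'/\e$ steps,
\begin{align}
\fD\lesssim\e+\Theta+\max_{n\leq T'/\e}\|\fS_n\|,\qquad\text{and}\qquad\Pb(\Theta\geq u)\leq2e^{-cu^2/\e}\quad(u\leq1).\label{eq:D}
\end{align}
The second bound is the exponential maximal inequality for the Poisson process.

\begin{lemma}\label{lemma:nonconstant}
If $\K\not\equiv0$ and $\Phi$ is an immersion, then $y\mapsto\ff^\Phi(y)$ is not constant.
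\end{lemma}
\begin{proof}
Choose $x$ with $\K(x,\cdot)\not\equiv0$. If $\K(x,y)\fn^\Phi(y)$ were independent of $y$, then $\fn^\Phi$ would be constant, since $\K\geq0$. But $\int\bN^\Phi\dd\Sigma=0$ by Stokes' theorem.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:flow}}
By \eqref{eq:blip}, the Picard theorem applies in the open subset $\{A>0\}$ of $\sC^1$. The solution has speed at most $\kappa$. If $\tcol<\infty$, it therefore has a limit at $\tcol$, and by maximality this limit has area zero.

For the last claim, let $V(\Phi):=d^{-1}\int\Phi\cdot\bN^\Phi\dd\Sigma$. For an embedding this is the enclosed volume, so $V(\Pin)>0$. We have $DV(\Phi)\Psi=\int\Psi\cdot\bN^\Phi\dd\Sigma$, by Stokes' theorem for smooth maps and by density for $\sC^1$ maps. Along the flow, therefore,
\begin{align*}
\frac{\dd}{\dd t}V(\Ph)=\frac1{A(\Ph)}\iint\K(x,y)\,\bN^{\Ph}(x)\cdot\bN^{\Ph}(y)\,\Sigma(\dd x)\Sigma(\dd y)\geq0.
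\end{align*}
Hence $A(\Ph(t))\geq dV(\Pin)/\|\Ph(t)\|_\infty\gtrsim1/(1+t)$, and $\tcol=\infty$. \qed

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:clt}}
Fix $T<T'<\tau_*$. Let $\sO$ be the neighborhood of $\{\Ph(t):t\leq T'\}$ from Proposition \ref{prop:semigroup}, shrunk so that $J^\Phi\geq c$ on it. Then $(\ff^\Phi)$ is regular, and $\fS_n[\ff]=\fS_{n\wedge\varrho}$.

\subsection{Proof of Theorem \ref{theorem:main}(1)}
Let $\Xi:=\max_{n\leq T'/\e}\|\fS_n[\ff]\|$. If $\varrho\leq T'/\e$, then $\Phi_\varrho$ is at distance at least $c$ from the flow, so Lemma \ref{lemma:stability} gives $\e+\Xi\gtrsim1$. Otherwise \eqref{eq:D} applies. In both cases $\fD\lesssim\e+\Theta+\Xi$. Since $\e\leq\gamma$, the bound \eqref{eq:main} is trivial for $u\lesssim\e$. For larger $u$ it follows from \eqref{eq:D} and Proposition \ref{prop:hom}. The same argument shows that $\Pb(\varrho\leq T'/\e)\to0$ as $\gamma\to0$. \qed

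\subsection{Proof of Theorem \ref{theorem:clt}}
We first treat the martingale $W_1^\e(t):=\gamma^{-1/2}\fM_{\lfloor t/\e\rfloor}[\ff]$, $t\leq T'$. Fix $\phi\in\sH$, let $\fw=\langle\ff,\phi\rangle$, and let $\fu,\fv$ be the associated functions. Since $\|\fv\|_\infty\lesssim1/\hd$, the jumps of $\langle W^\e_1,\phi\rangle$ are $\mathrm O(\gamma^{1/2})$. Its predictable bracket is $\e\hd\sum_k\sigma_k^2$, summed over $k<\lfloor t/\e\rfloor\wedge\varrho$, where
\begin{align*}
\sigma_k^2&:=P^{\Phi_k}_\delta(\fv_k^2)(z_k)-\fu_k(z_k)^2\\
&=(\fv_k^2-\fu_k^2)(z_{k+1})+\big\{\fu_k(z_{k+1})^2-\fu_k(z_k)^2\big\}-\big\{\fv_k(z_{k+1})^2-P^{\Phi_k}_\delta(\fv_k^2)(z_k)\big\}.
\end{align*}
We estimate the contributions of the three terms, starting from the last.

The third term is a martingale difference with conditional variance at most $4\|\fv_k\|_\infty^2\sigma_k^2$. Its contribution has second moment $\lesssim\e^2\E\sum_k\sigma_k^2=\E\fM_{\lfloor t/\e\rfloor}[\fw]^2\lesssim\gamma$, by Proposition \ref{prop:hom}.

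For the second term, note that $\delta^2\fu^2$ is regular and $\|\Phi_{k+1}-\Phi_k\|\leq\kappa\e$. Summation by parts bounds its sum by $\mathrm O(\delta^{-2})$, so it contributes $\mathrm O(\e/\delta)$.

For the first term, the family $\hd(\fv^2-\fu^2)=\hd\,\tilde\fw(\tilde\fw+2\fu)$ is regular uniformly in $\delta$. By Proposition \ref{prop:hom} we may replace it by its mean under $\bT^{\Phi_k}$, and then $\Phi_k$ by $\Ph(k\e)$. Since $1+2\sum_{i\geq1}e^{-ix}=\coth(x/2)$, this mean equals $\mathcal V^\Phi_\delta(\fw)-\hd\,\bar\fw^2$. As $\delta\to\delta_0$, the function $\hd\coth(\delta x/2)$ converges uniformly on $x\geq c$. By the spectral gap, the mean converges uniformly on $\sO$.

The martingale functional central limit theorem \cite[Theorem 7.1.4]{EK} now gives convergence of every finite-dimensional projection of $W^\e_1$. Proposition \ref{prop:hom}, applied in $H^{\alpha+1}$, gives $\E\sup_t\|W_1^\e(t)\|_{H^{\alpha+1}}^2\lesssim1$. Projections onto the low eigenspaces of $\Delta_M$ thus approximate $W_1^\e$ uniformly in $\e$. So $W_1^\e$ converges in law to a continuous Gaussian process $W_1$ in $\sH$, which has the covariance of $W$ without the term in $\bar\fw^2$.

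That term comes from the clock. Let
\begin{align*}
W_2^\e(t):=\gamma^{-1/2}\int_0^t\fb(\Ph(s))\,\dd(\e\cN(s)-s).
\end{align*}
This is independent of $W_1^\e$. It converges in law to $W_2:=(\lim\hd)^{1/2}\int\fb(\Ph)\,\dd B$, where $B$ is a real Brownian motion, and $W_1+W_2$ has the law of $W$. Before killing,
\begin{align*}
\Phi^\e(t)=\Pin+\int_0^t\fb(\Phi^\e(s))\,\dd s+\int_0^t\fb(\Phi^\e(s-))\,\dd(\e\cN(s)-s)+\fS_{\cN(t)}.
\end{align*}
By Doob's inequality and \eqref{eq:main}, replacing $\Phi^\e$ by $\Ph$ in the stochastic integral costs $\mathrm o(\gamma^{1/2})$. The map $\fb$ is smooth on immersions, so linearizing the first integral around $\Ph$ costs $\mathrm O(\fD^2)=\mathrm O(\gamma)$. Both estimates hold in probability. Thus $Y^\e:=\gamma^{-1/2}(\Phi^\e-\Ph)$ satisfies, uniformly on $[0,T]$ and in probability,
\begin{align*}
Y^\e(t)=\int_0^tD\fb(\Ph(s))Y^\e(s)\,\dd s+W_1^\e(\e\cN(t))+W_2^\e(t)+\mathrm o(1).
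\end{align*}
Since $\Theta\to0$, the forcing converges in law to $W$. The solution of this linear equation is continuous in the forcing, which finishes the proof. \qed

\subsection{Proof of Theorem \ref{theorem:main}(2)}
The set of $z_0$ in question is open by continuity and non-empty by Lemma \ref{lemma:nonconstant}. The upper bound follows from part (1). Suppose that $\E\fD/\min\{1,\gamma^{1/2}\}\to0$ along a sequence with $\e\to0$. On a subsequence, one of two cases occurs.

In the first case, $\gamma\to0$ and $\delta\to\delta_0\in[0,\infty]$. Theorem \ref{theorem:clt} then forces $Y\equiv0$, and so $W\equiv0$. This contradicts Lemma \ref{lemma:nonconstant}, because $\mathcal V^\Phi_{\delta_0}(g)>0$ for non-constant $g$.

In the second case, $\delta\lesssim\e$. Take $t\leq1\wedge T$ so small that the chain cannot leave $\sO$ in $2t/\e$ steps. Let $g=|\cdot-z_0|$ and $w^\Phi:=\zeta(\zeta+\Lambda^\Phi)^{-1}g$. Since $\Lambda^\Phi w^\Phi=\zeta(g-w^\Phi)$, we have $\|P^\Phi_\delta w^\Phi-w^\Phi\|_\infty\lesssim\zeta\delta$. Integrating \eqref{eq:sg} gives $\|w^\Phi-w^\Psi\|_\infty\lesssim\zeta\|\Phi-\Psi\|_{\sC^1}$. So $\E w^{\Phi_k}(z_k)$ changes by $\mathrm O(\zeta\e)$ in each step. By \eqref{eq:feller} with $\zeta=t^{-1/2}$,
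\begin{align*}
\E|z_k-z_0|\lesssim\zeta^{-\beta}+\zeta t\lesssim t^{\beta/2}\qquad(k\leq t/\e).
\end{align*}
As $\ff^\Phi(y)$ is bounded and jointly continuous, it follows that
\begin{align*}
\limsup_{\e\to0}\E\|\Phi_{\lfloor t/\e\rfloor}-\Pin-t\,\ff^{\Pin}(z_0)\|=\mathrm o(t)\qquad(t\to0).
\end{align*}
On the other hand, $\Ph(t)=\Pin+t\,\fb(\Pin)+\mathrm O(t^2)$, and $\Phi^\e(t)-\Phi_{\lfloor t/\e\rfloor}\to0$ in probability. Fix $t$ small. Then for all small $\e$, with probability at least $\frac12$, we have $\fD\geq\frac t2\|\ff^{\Pin}(z_0)-\fb(\Pin)\|>0$. This is again a contradiction. \qed

\section{Proof of Theorem \ref{theorem:crit}}\label{section:crit}
\subsection{Construction of the limit}
We may increase $\alpha$, so assume $\sH\subseteq\sC^3$. On $M\times[0,\frac12]$ the metric \eqref{eq:metric} is a product. There the particle consists of a one-dimensional reflecting Brownian motion and an independent Brownian motion on $(M,\fh^\Phi)$. As a process in $\R^d\supseteq M$, the latter solves an It\^o equation. Its diffusion matrix $\mathbf A^\Phi$ is the tangential projection followed by $(\fh^\Phi)^{-1/2}$, and its drift $\mathbf m^\Phi$ is $\frac12\Delta_{\fh^\Phi}$ applied to the inclusion $M\to\R^d$. The functions $\mathbf A^\Phi(y)$, $\mathbf m^\Phi(y)$ and $\ff^\Phi(y)$ are Lipschitz in $(y,\Phi)$ on bounded subsets of $\Pin+\sH$ where $\min J^\Phi$ is bounded below.

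A passage from depth $\frac12$ back to $M$ collects no local time, so only its endpoint matters. Starting from $(y,\frac12)$, the endpoint has the harmonic measure $\mathbf H^\Phi(y,\cdot)$ as its law. By Lemma \ref{lemma:elliptic}(2) with $p=4d$ and Morrey's inequality, the harmonic extension of a smooth function depends continuously on $\Phi$ in $\sC(\bU)$. Hence $\mathbf H^\Phi(y,\cdot)$ is weakly continuous in $(y,\Phi)$. It has full support, by the strong maximum principle.

Take a reflecting Brownian motion on $[0,\infty)$ that starts at $0$ and is put back at $0$ whenever it reaches $\frac12$. Let $0=s_0<s_1<\cdots$ be these times, and let $\bL$ be its local time at $0$. Let $\mathbf B$ be an independent Brownian motion in $\R^d$. Given an increasing right-continuous function $I$ of $\bL$, start from $(\by,\Psi)=(z_0,\Pin)$ and solve
\begin{align}
\dd\by=\mathbf A^\Psi(\by)\,\dd\mathbf B+\mathbf m^\Psi(\by)\,\dd s,\qquad\dd\Psi(s)=\ff^{\Psi(s-)}(\by(s))\,\dd I(s)\label{eq:sde}
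\end{align}
between the times $s_i$. At $s_i$, $i\geq1$, let $\by$ jump according to $\mathbf H^{\Psi(s_i)}(\by(s_i-),\cdot)$. Conditionally on $\bL$ and $(s_i)$, this is an equation with locally Lipschitz coefficients and no reflection term. It has a unique solution until $\Psi$ ceases to be an immersion.

For $\lambda>0$, let $(\by,\Psi)$ be the solution with $I=\bL/\lambda$, and define $\Phi^{(\lambda)}$ by $\Psi(s)=\Phi^{(\lambda)}(\bL(s)/\lambda)$. Let $(\by^\e,\Psi^\e)$ be the solution with $I^\e:=\e\lfloor\bL/\delta\rfloor$ in place of $I$. Observed at the times when $\bL$ reaches $\delta,2\delta,\ldots$, it is the chain \eqref{eq:chain}.

\subsection{Convergence}
We may assume $a<\min J^{\Pin}$. Multiply $\mathbf A,\mathbf m,\ff$ by a Lipschitz function of $\Psi$ which equals $1$ if $\min J^\Psi\geq a/2$ and $\|\Psi-\Pin\|\leq\kappa(T+1)$, and which vanishes outside a slightly larger set of this form. It suffices to prove convergence on $[0,T]$ for the truncated equations, whose coefficients are bounded and Lipschitz.

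If $\lambda=0$, the first $(T+1)/\e$ steps use local time $\mathrm o(1)$. They therefore take place in an $s$-interval of length $\mathrm o(1)$ before $s_1$, and $\max_k|z_k-z_0|\to0$ in probability. Gronwall's inequality gives $\Phi^\e\to\Phi^{(0)}$.

Let $\lambda>0$. Use the same $\bL$, $(s_i)$ and $\mathbf B$ for both solutions, and condition on $\bL$ and $(s_i)$. At each $s_i$, couple the two harmonic measures optimally for the quadratic cost. We have $I^\e\to I$ locally uniformly. The process $\ff^\Psi(\by)$ is bounded, piecewise continuous and independent of $\e$, so $\int_0^s\ff^\Psi(\by)\,\dd(I^\e-I)\to0$ locally uniformly and boundedly. For $s\in[s_i,s_{i+1})$, let $e(s)$ be the conditional expectation of $\sup_{[s_i,s]}(|\by^\e-\by|^2+\|\Psi^\e-\Psi\|^2)$. The Doob and Cauchy--Schwarz inequalities give
\begin{align*}
e(s)\leq\mathrm o(1)+Ce(s_i)+C\int_{(s_i,s]}e(r-)\,\dd(r+I^\e(r)),
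\end{align*}
where $C$ may depend on the conditioning. By Gronwall's inequality, $e(s_i)\to0$ implies $e(s_{i+1}-)\to0$. Continuity of $\mathbf H$ then gives $e(s_{i+1})\to0$. By induction, $\Psi^\e\to\Psi$ locally uniformly in probability.

Finally, $\Phi^\e(t)$ is the value of $\Psi^\e$ when $\bL$ reaches $\delta\cN(t)$. Since $\delta\cN(t)\to\lambda t$ uniformly on $[0,T]$ in probability and $\Phi^{(\lambda)}$ is Lipschitz, the convergence follows.

\subsection{The limit is random}
Let $\mathbf z(t):=\by(\inf\{s:\bL(s)>\lambda t\})$. This process is right-continuous, with $\mathbf z(0)=z_0$. By \eqref{eq:sde}, the right derivative of $\Phi^{(\lambda)}$ at $t$ is $\ff^{\Phi^{(\lambda)}(t)}(\mathbf z(t))$. It tends to $\ff^{\Pin}(z_0)$ as $t\to0$. If $\Phi^{(\lambda)}$ were deterministic near time $0$, this convergence would hold at a deterministic rate.

By Lemma \ref{lemma:nonconstant}, there is $z'$ with $\ff^{\Pin}(z')\neq\ff^{\Pin}(z_0)$. For any $t>0$, with positive probability we have $\bL(s_1)<\lambda t$ and $|\by(s_1)-z'|<t$. As $\bL$ increases immediately after $s_1$, we have $\mathbf z(\bL(s_1)/\lambda)=\by(s_1)$. So there is no deterministic rate. \qed

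\section{Proofs of Theorems \ref{theorem:global} and \ref{theorem:reg}}\label{section:global}
\subsection{Proof of Theorem \ref{theorem:global}}
Fix $R$, $T$ and $a\in(0,1]$. On $F_R$, the area changes by at most $C_1\e$ in each of the first $(T+1)/\e$ steps, for some $C_1\geq1$. If $A(\Phi_k)\leq a$ for some $k\leq T/\e$, then $A(\Phi_k)\leq2a$ for at least $a/(C_1\e)$ indices $k\leq(T+1)/\e$. By Proposition \ref{prop:anosov}, the expected number of such indices on $F_R$ is
\begin{align*}
\lesssim\e^{-1}\mathfrak m(A\leq2a)\leq2a\e^{-1}\mu(A\leq2a).
\end{align*}
Markov's inequality gives, with a constant independent of $a$,
\begin{align*}
\Pb\Big(F_R\cap\Big\{\min_{k\leq T/\e}A(\Phi_k)\leq a\Big\}\Big)\lesssim\mu(A\leq2a).
\end{align*}
On the rest of $F_R$, Lemma \ref{lemma:stability} applies and shows that
\begin{align*}
A(\Ph(t))\geq a-C_a\Big(\e+\max_{n\leq T/\e}\|\fS_n\|\Big)\qquad\text{for all }t<T\wedge\tcol.
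\end{align*}
If the right side is positive, then $\tcol>T$ by Theorem \ref{theorem:flow}. Take $\delta=1$ and let $\e\to0$. By Proposition \ref{prop:anosov} we get $\Pb(F_R\cap\{\tcol\leq T\})\lesssim\mu(A\leq2a)$. Now $\mu(A=0)=0$, because $\dd\xi(y)$ is a non-degenerate Gaussian matrix. Letting $a\to0$ and then $R,T\to\infty$ proves that $\tcol=\infty$ almost surely.

Let $G_R$ be the event that $\|\xi\|\leq R$, $\tcol=\infty$, and $A(\Ph(t))\geq1/R$ for all $t\leq T+1$. Then $G_R\subseteq F_R$ and $\Pb(G_R)\to1$. On $G_R$, the bound \eqref{eq:D} holds with $T'=T+1$ and a deterministic constant. Proposition \ref{prop:anosov} completes the proof. \qed

\subsection{Proof of Theorem \ref{theorem:reg}}
Fix $T<T'<\tcol$ and let $a:=\min_{t\leq T'}A(\Ph(t))$. By adjusting $C$ and $C_\eta$, we may assume that $\e\leq\eta$ and that $\eta$ is small. For $T'/\e$ steps the chain stays in $\{\|\Phi-\Pin\|\leq\kappa T'\}$, which is compact in $\sC^1$. So Proposition \ref{prop:hom} applies without stopping. Write
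\begin{align*}
\ff^\Phi=\fw^\Phi+\omega^\Phi\ff^\Phi,\qquad\fw^\Phi(y):=\K(\cdot,y)\bN^\Phi(y)/j^\Phi(y),\qquad\omega^\Phi:=1-J^\Phi/j^\Phi\geq0.
\end{align*}
Both $\fw$ and $\omega$ are regular, with constants that depend on $\eta$. Moreover $\Pi^\Phi\fw^\Phi=(1-\Pi^\Phi\omega^\Phi)\fb(\Phi)$, and $\Pi^\Phi\omega^\Phi\lesssim\eta/A(\Phi)$ because $j^\Phi-J^\Phi\lesssim\eta$. If $A(\Phi_k)\geq a/2$ for all $k<n$, we obtain
\begin{align*}
\|\fS_n\|\leq\|\fS_n[\fw]\|+\kappa|\fS_n[\omega]|+C\eta,
\end{align*}
with $C$ independent of $\eta$. Outside an event of probability $C_\eta e^{-c_\eta/\gamma}$, the quantities $\|\fS_n[\fw]\|$, $|\fS_n[\omega]|$ and $\Theta$ are at most $\eta$ for all $n\leq T'/\e$. Lemma \ref{lemma:stability} then gives $\|\Phi_n-\Ph(n\e)\|\lesssim\eta$, so that $A(\Phi_n)\geq a/2$ as well. Induction on $n$ and \eqref{eq:D} finish the proof. \qed

\section{Proofs of Propositions \ref{prop:hom} and \ref{prop:anosov}}\label{section:homproof}
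\subsection{Proof of Proposition \ref{prop:hom}}
For $1\leq n\leq\varrho\wedge(T/\e)$, summation by parts gives
\begin{align*}
\fS_n[\fw]-\fM_n[\fw]=\e\Big\{\fu_0(z_0)-\fu_{n-1}(z_n)+\sum_{k=1}^{n-1}(\fu_k-\fu_{k-1})(z_k)\Big\}.
\end{align*}
This is $\mathrm O(\e/\delta)$, since $\delta\fu$ is regular and $\|\Phi_k-\Phi_{k-1}\|\leq\kappa\e$.

Let $\ell:=\lceil1/\delta\rceil$, so that $\gamma/2\leq\e\ell\leq\gamma$. In at most $\ell$ steps, $\fS[\fw]$ moves by $\mathrm O(\gamma)$. By the first bound, so does $\fM[\fw]$. Thus $i\mapsto\fM_{i\ell}[\fw]$ is a martingale with at most $2T/\gamma$ increments, each of norm $\mathrm O(\gamma)$. We use Pinelis' inequality \cite[Theorem 3.5]{Pi}: a Hilbert space martingale started at $0$, with increments bounded by $b_i$, reaches norm $u$ with probability at most $2\exp(-u^2/(2\sum b_i^2))$. It gives
\begin{align*}
\Pb\Big(\max_{n\leq T/\e}\|\fS_n[\fw]\|\geq u+C\gamma\Big)\leq2e^{-cu^2/\gamma}.
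\end{align*}
This proves the claim for $u\geq2C\gamma$. For smaller $u$ the claim is trivial. Indeed, $\fS[\fw]$ is bounded, so only $u\lesssim1$ matters, and then $u^2/\gamma\lesssim1$. \qed

\subsection{An almost invariant measure}
On $F_R$, the chain stays for $T/\e$ steps in the ball $\mathscr B:=\{\|\Phi-\Phi_*\|\leq R+\kappa T\}$. We split one step into the motion of the particle and the growth:
\begin{align*}
\mathcal PF(z,\Phi):=\int P^\Phi_\delta(z,\dd y)F(y,\Phi),\qquad\mathcal GF(z,\Phi):=\mathbf 1_{\mathscr B}(\Phi)F(z,\Phi+\e\ff^\Phi(z)).
\end{align*}
By reversibility, $\mathcal P$ preserves $\mathfrak m$. The growth is discontinuous where $J^\Phi(z)=0$, but it can concentrate $\mathfrak m$ only slightly.

\begin{lemma}\label{lemma:volume}
For measurable $F\geq0$ we have $\int\mathcal GF\,\dd\mathfrak m\leq e^{C\e}\int F\,\dd\mathfrak m$.
\end{lemma}
\begin{proof}
We prove this for each fixed $z$. Let $K=\K(\cdot,z)$, which we may assume is not identically zero. Write $\langle\phi,K\rangle_*:=\sigma^{-2}\int\phi\,(1-\Delta_M)^{\alpha'}K\,\dd\Sigma$ for the Cameron--Martin pairing. The vector $\mathbf a:=\langle\xi,K\rangle_*/\langle K,K\rangle_*\in\R^d$ is independent of $\Phi^\perp:=\Phi_*+\xi-K\mathbf a$. Its density $p(\mathbf a)$ is proportional to $\exp(-\frac12\langle K,K\rangle_*|\mathbf a|^2)$.

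Condition on $\Phi^\perp$, and regard $\bN,J,\fn$ at $z$ as functions of $\mathbf a$. The growth acts by $\Gamma(\mathbf a):=\mathbf a+\e\fn(\mathbf a)$. \emph{We claim that on $\{J>0\}$ the map $\Gamma$ is injective, preserves Lebesgue measure, and does not decrease $J$.}

Choose the basis of $T_zM$ so that $\dd K(e_i)=0$ for $i\geq2$. Then the vectors $v_i:=\dd\Phi(e_i)$, $i\geq2$, do not depend on $\mathbf a$. If they are linearly dependent, or if $\dd K(e_1)=0$, then $\bN$ is constant and $\Gamma$ is a translation. Otherwise, identify the orthogonal complement of the $v_i$ with $\mathbb C$. Let $w$ be the projection of $\mathbf a+\dd\Phi^\perp(e_1)/\dd K(e_1)$ onto it. Then $\bN=icw$ for a real constant $c\neq0$. So $\Gamma$ fixes the other coordinates of $\mathbf a$ and sends $w$ to $w\pm i\e w/|w|$, with a fixed sign. In polar coordinates $w=\rho e^{i\theta}$, this reads
\begin{align*}
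(\rho^2,\theta)\mapsto\big(\rho^2+\e^2,\ \theta\pm\arctan(\e/\rho)\big).
\end{align*}
The area element is $\frac12\dd(\rho^2)\dd\theta$ and $J=|c|\rho$, so the claim follows.

Since $\K$ is smooth, on $\mathscr B$ we have
\begin{align*}
\log p(\mathbf a)-\log p(\Gamma\mathbf a)=\e\langle\xi,K\rangle_*\cdot\fn+\tfrac12\e^2\langle K,K\rangle_*\leq C\e,
\end{align*}
uniformly in $z$. Therefore
\[
\int\mathbf 1_{\mathscr B}\,(F\circ\Gamma)\,Jp\,\dd\mathbf a\leq e^{C\e}\int_{\{J>0\}}(FJp)\circ\Gamma\,\dd\mathbf a\leq e^{C\e}\int FJp\,\dd\mathbf a.\qedhere
\]
\end{proof}

The next lemma is the usual spectral step in Chernoff bounds for Markov chains; compare \cite{Le}.

\begin{lemma}\label{lemma:tilt}
Let $\Phi\in\mathscr B$ have positive area, and suppose $|V|\leq1$ and $\int V\dd\bT^\Phi=0$. For real $|\theta|\leq c\hd$, the operator $P^\Phi_\delta e^{\theta V}$ has norm at most $\exp(C\theta^2/\hd)$ on $L^2(\bT^\Phi)$. The constants are uniform on $\mathscr B$.
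\end{lemma}
\begin{proof}
We bound the adjoint. Write $g=\bar g+\tilde g$ and $P=P^\Phi_\delta$. By Lemma \ref{lemma:gap}, $\|P\tilde g\|_2^2\leq(1-c_1\hd)\|\tilde g\|_2^2$ for some $c_1>0$. Since $V$ and $P\tilde g$ have mean zero, for small $c$ we get
\begin{align*}
\|e^{\theta V}Pg\|_2^2\leq(1+C\theta^2)\bar g^2+C|\theta||\bar g|\|\tilde g\|_2+(1-c_1\hd/2)\|\tilde g\|_2^2.
\end{align*}
The middle term is at most $\frac12c_1\hd\|\tilde g\|_2^2+C\theta^2\bar g^2/\hd$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:anosov}}
The law of $(z_0,\Phi_0)$ is $A^{-1}\mathfrak m$, so its restriction to $F_R$ is at most $R\mathfrak m$. Inside $\mathscr B$, the transition operator is $\mathcal P\mathcal G$. The first bound follows by applying Lemma \ref{lemma:volume} at most $T/\e$ times.

Next let $V(z,\Phi)$ be measurable, with $|V|\leq1$ and $\int V(\cdot,\Phi)\,\dd\bT^\Phi=0$ for every $\Phi$. Set $X_n:=\e\sum_{k<n}V(z_{k+1},\Phi_k)$. Lemma \ref{lemma:volume}, applied to $F^2$, shows that $\mathcal G$ has norm at most $e^{C\e}$ on $L^2(\mathfrak m)$. Take $n<n+\ell\leq T/\e$ and $|\theta|\leq c\hd$. By the Markov property, the first bound, and Lemma \ref{lemma:tilt},
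\begin{align*}
\E\big[\mathbf 1_{F_R}e^{\theta(X_{n+\ell}-X_n)/\e}\big]\lesssim\int(\mathcal Pe^{\theta V}\mathcal G)^\ell1\,\dd\mathfrak m\lesssim\exp(C\ell\theta^2/\hd).
\end{align*}
For $|\theta|>c\hd$ the resulting inequality is trivial, since the left side is at most $e^{|\theta|\ell}$. Hence, in the sub-Gaussian Orlicz norm,
\begin{align*}
\|\mathbf 1_{F_R}(X_{n+\ell}-X_n)\|_{\psi_2}\lesssim(\e^2\ell/\hd)^{1/2}=(\gamma\e\ell)^{1/2}.
\end{align*}
Decompose $[0,n)$ into dyadic blocks, at most one of each length. At level $i$ there are $\mathrm O(2^i)$ possible blocks, each with $\e\ell\lesssim2^{-i}$. Taking the maximum over them costs a factor $\mathrm O(\sqrt{i+1})$ in $\psi_2$. Thus
\begin{align*}
\Big\|\mathbf 1_{F_R}\max_{n\leq T/\e}|X_n|\Big\|_{\psi_2}\lesssim\sum_{i\geq0}\sqrt{(i+1)2^{-i}\gamma}\lesssim\gamma^{1/2}.
\end{align*}
Finally, expand $\ff^\Phi(z)-\fb(\Phi)=\sum_mV_m(z,\Phi)\phi_m$ in an orthonormal basis $(\phi_m)$ of $\sH$ made of eigenfunctions of $\Delta_M$. Since $\K$ is smooth, $\sum_m\|V_m\|_\infty<\infty$. The triangle inequality in $\psi_2$ gives the second bound. \qed

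\section{Proof of Proposition \ref{prop:semigroup}}\label{section:semigroup}
Analyticity of the Dirichlet-to-Neumann semigroup on continuous functions is proved in \cite{EO} for H\"older coefficients, and convergence under perturbation of the coefficients is studied in \cite{AEKS}. We need a Lipschitz bound, and our coefficients are only piecewise continuous, so we argue directly.

\subsection{Reduction to a fixed domain}
It suffices to treat a small neighborhood of a single map $\Phi_*$. Indeed, we can then cover the compact set by finitely many such neighborhoods. For $\|\Phi-\Psi\|_{\sC^1}\geq c$, the second bound in \eqref{eq:sg} follows from the first.

Near $\Phi_*$ we can write $\cE^\Phi(u,\phi)=\int_Da^\Phi\nabla u\cdot\nabla\phi\,\dd x$ on a fixed bounded connected $\sC^1$ domain $D$, whose boundary is identified with $M$. Here $a^\Phi$ is symmetric and uniformly elliptic, $j^\Phi\geq c$, and
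\begin{align}
\|a^\Phi-a^\Psi\|_\infty+\|j^\Phi-j^\Psi\|_\infty\lesssim\|\Phi-\Psi\|_{\sC^1}.\label{eq:coef}
\end{align}
In the collar and regularized versions, $D$ is the interior of $\bU$ and $a^\Phi=(\det\mathsf g^\Phi)^{1/2}(\mathsf g^\Phi)^{-1}$. This is continuous except for a possible jump across $\{r=1\}$. (The map $\fh\mapsto\fh_\eta$ is Lipschitz, as it is the projection onto a convex set of matrices.)

In the Euclidean version, $D$ is the domain bounded by $\Phi_*(M)$. Apply a bounded linear $\sC^1$ extension operator to $(\Phi-\Phi_*)\circ\Phi_*^{-1}$ and add the identity. For $\Phi$ near $\Phi_*$, this gives a diffeomorphism $E$ of $\R^d$ that maps $D$ onto the domain bounded by $\Phi(M)$. Take $a^\Phi=|\det\dd E|(\dd E)^{-1}(\dd E)^{-\top}$.

We use the following known form of elliptic regularity, in which $p'$ is the conjugate exponent.

\begin{lemma}\label{lemma:elliptic}
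Let $a$ be symmetric and uniformly elliptic on $D$. Suppose it is uniformly continuous on $D$, or on each side of a smooth closed hypersurface inside $D$. Let $j>0$ be continuous on $M$, and let $1<p<\infty$.
\begin{enumerate}
\item The map $u\mapsto\big(\phi\mapsto\int_Da\nabla u\cdot\nabla\phi+\int_Mu\phi j\,\dd\Sigma\big)$ is an isomorphism $W^{1,p}(D)\to W^{1,p'}(D)^*$.
\item The map $u\mapsto\mathrm{div}(a\nabla u)$ is an isomorphism $W^{1,p}_0(D)\to W^{-1,p}(D)$.
\end{enumerate}
\end{lemma}

The Dirichlet and Neumann estimates for continuous coefficients on $\sC^1$ domains are in \cite{AQ}. The estimate across an interface is in \cite{ERS}; see also \cite{DK}. For $p\geq2$ they combine by a partition of unity, the boundary integral being of lower order. The case $p<2$ follows by duality. We use finitely many $p$, so by \eqref{eq:coef} the constants are uniform near $\Phi_*$.

\subsection{Resolvent bounds}
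Set $q:=64d^2$. A symmetric Markov semigroup is analytic on $L^q$, with bounds depending only on $q$ \cite[Chapter III]{St}. So there is $\vartheta>\pi/2$ such that $R_\zeta:=(\zeta+\Lambda^\Phi)^{-1}$ has norm $\lesssim|\zeta|^{-1}$ on $L^q(M)$ for $|\arg\zeta|\leq\vartheta$. Below, $\zeta$ lies in this sector and $|\zeta|\geq1$. We write $(g,h):=\int gh\,j^\Phi\dd\Sigma$, extend all forms bilinearly to complex functions, and identify $R_\zeta g$ with its harmonic extension to $D$. Thus $u=R_\zeta g$ solves
\begin{align}
\cE^\Phi(u,\phi)+(u,\phi)=(g+(1-\zeta)u,\phi)\qquad\text{for all }\phi\in H^1(D).\label{eq:weak}
\end{align}
By Lemma \ref{lemma:elliptic}(1) and Morrey's inequality,
\begin{align}
\|u\|_{\sC^{1/2}}\lesssim\|u\|_{W^{1,4d}(D)}\lesssim\|g\|_{L^q},\qquad\|\zeta u\|_{L^q(M)}\lesssim\|g\|_{L^q}.\label{eq:u}
\end{align}
Averaging over a ball of radius $\rho\leq1$ in $M$ gives $\|u\|_{L^\infty(M)}\lesssim\rho^{-(d-1)/q}\|u\|_{L^q(M)}+\rho^{1/2}\|u\|_{\sC^{1/2}}$. With $\rho=|\zeta|^{-2}$, this yields
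\begin{align}
\|R_\zeta g\|_{\sC(M)}\lesssim|\zeta|^{\beta-1}\|g\|_{L^q}.\label{eq:Rinf}
\end{align}
The following dual estimate provides the decay that makes \eqref{eq:sg} integrable at $t=0$.

\begin{lemma}\label{lemma:dual}
Let $p_1:=(4d)'$. If $h\in L^2(M)$ and $\|h\|_{L^1(M)}\leq1$, then $\phi:=R_\zeta h$ satisfies $\|\phi\|_{W^{1,p_1}(D)}\lesssim|\zeta|^{-\beta}$.
\end{lemma}
\begin{proof}
By \eqref{eq:Rinf} and symmetry, $\|\phi\|_{L^1(M)}\lesssim|\zeta|^{\beta-1}$. So $h+(1-\zeta)\phi$ has $L^1$ norm $\lesssim|\zeta|^\beta$. Let $p_2:=(2d)'$. Since $W^{1,2d}(D)$ embeds in the continuous functions, \eqref{eq:weak} and Lemma \ref{lemma:elliptic}(1) give $\|\phi\|_{W^{1,p_2}(D)}\lesssim|\zeta|^\beta$. We have $2/p_1=1+1/p_2$, so the trace and H\"older inequalities give $\|\phi\|_{L^{p_1}(M)}\lesssim|\zeta|^{\beta-1/2}$.

Let $\partial\phi(x,y):=(\phi(x)-\phi(y))/|x-y|$ and $\nu:=|x-y|^{2-d}\Sigma(\dd x)\Sigma(\dd y)$. By Gagliardo's theorem, the trace space of $W^{1,p}(D)$ has norm $\|\phi\|_{L^p(M)}+\|\partial\phi\|_{L^p(\nu)}$. The marginals of $\nu$ have bounded densities, and $\nu(|x-y|<\rho)\lesssim\rho$. Split at $|x-y|=\rho$ and use $1/p_1-1/p_2=1/(4d)$ to get
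\begin{align*}
\|\partial\phi\|_{L^{p_1}(\nu)}\lesssim\rho^{1/(4d)}\|\partial\phi\|_{L^{p_2}(\nu)}+\rho^{-1}\|\phi\|_{L^{p_1}(M)}\lesssim\rho^{1/(4d)}|\zeta|^\beta+\rho^{-1}|\zeta|^{\beta-1/2}.
\end{align*}
For $\rho=|\zeta|^{-1/4}$ this is $\lesssim|\zeta|^{-\beta}$. As $\phi$ is harmonic, Lemma \ref{lemma:elliptic}(2) bounds its $W^{1,p_1}(D)$ norm by the norm of its trace.
\end{proof}

\subsection{Conclusion}
Take $h$ and $\phi=R^\Phi_\zeta h$ as in Lemma \ref{lemma:dual}. If $g$ is Lipschitz, extend it to a Lipschitz function on $D$. Then \eqref{eq:weak} gives $(\zeta R^\Phi_\zeta g-g,h)=-\cE^\Phi(g,\phi)$. Taking the supremum over $h$ proves \eqref{eq:feller}.

Now let $g$ be bounded and $u=R^\Psi_\zeta g$. Test the equation for $u$ against $\phi$, and the equation for $\phi$ against $u$. This gives
\begin{align*}
(R^\Phi_\zeta g-R^\Psi_\zeta g,h)=\int_D(a^\Psi-a^\Phi)\nabla u\cdot\nabla\phi+\int_M(g-\zeta u)\phi\,(j^\Phi-j^\Psi)\,\dd\Sigma.
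\end{align*}
By \eqref{eq:coef}, \eqref{eq:u} and Lemma \ref{lemma:dual}, we conclude that $\|R^\Phi_\zeta-R^\Psi_\zeta\|_{\mathrm{op}}\lesssim|\zeta|^{-\beta}\|\Phi-\Psi\|_{\sC^1}$.

For $t\leq1$, write $P_t=(2\pi i)^{-1}\int e^{\zeta t}R_\zeta\,\dd\zeta$, integrating over the boundary of $\{|\arg\zeta|\leq\vartheta,\ |\zeta|\geq1/t\}$. The last bound and \eqref{eq:Rinf} give
\begin{align}
\|P^\Phi_t-P^\Psi_t\|_{\mathrm{op}}\lesssim t^{\beta-1}\|\Phi-\Psi\|_{\sC^1},\qquad\|P^\Phi_tg\|_{\sC(M)}\lesssim t^{-\beta}\|g\|_{L^q}.\label{eq:short}
\end{align}
Since $\Pi^\Phi$ is Lipschitz in $\Phi$, this proves \eqref{eq:sg} for $t\leq1$.

The trace and Poincar\'e inequalities on $D$ give the spectral gap. Together with \eqref{eq:short}, it implies
\begin{align*}
\|\widetilde P_{t+1}g\|_\infty\lesssim\|\widetilde P_tg\|_{L^q}\leq\|\widetilde P_tg\|_{L^2}^{2/q}\|\widetilde P_tg\|_\infty^{1-2/q}\lesssim e^{-ct}\|g\|_\infty.
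\end{align*}
This is the first bound in \eqref{eq:sg}. For the second, write $t>1$ as $ns$ with $s\in[\frac12,1]$, and use
\begin{align*}
\widetilde P^\Phi_t-\widetilde P^\Psi_t=\sum_{i=0}^{n-1}(\widetilde P^\Phi_s)^i(\widetilde P^\Phi_s-\widetilde P^\Psi_s)(\widetilde P^\Psi_s)^{n-1-i}.
\end{align*}
The right side has norm $\lesssim te^{-ct}\|\Phi-\Psi\|_{\sC^1}$, which suffices after decreasing $c$. \qed

\appendix
\section{Technical points about degenerate metrics}\label{section:appendix}
Let $\Phi\in\sC^1$ with $A(\Phi)>0$. The set where $\mathsf g^\Phi$ is non-degenerate is relatively open in $\bU$. Let $\bU^\Phi$ be its component containing the complement of the collar. It contains $\{J^\Phi>0\}\times[0,1]$. In \eqref{eq:form}, we integrate over $\bU^\Phi$ and take the infimum over $u\in H^1_{\mathrm{loc}}(\bU^\Phi)$ with trace $g$ on $\{J^\Phi>0\}$. For immersions this changes nothing.

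The form $\mathcal Q^\Phi$ is finite on $\sC^1_c(\{J^\Phi>0\})$, vanishes on constants, and decreases under normal contractions. It is lower semicontinuous on $L^2(J^\Phi\Sigma)$, by weak compactness in $H^1_{\mathrm{loc}}$. It is therefore a Dirichlet form, and it generates a conservative Markov semigroup $P^\Phi_t$ that is symmetric with respect to $\bT^\Phi$.

To check measurability in $\Phi$, take $g$ continuous and $\zeta>0$. Then
\begin{align*}
\int g\,(\zeta+\Lambda^\Phi)^{-1}g\,J^\Phi\dd\Sigma=\sup\Big\{\int(2gu-\zeta u^2)J^\Phi\dd\Sigma-\cE^\Phi(u,u):|u|\leq\|g\|_\infty/\zeta\Big\}.
\end{align*}
If $\Phi^n\to\Phi$ in $\sC^1$, then near-maximizers for $\Phi^n$ have a weakly convergent subsequence in $H^1_{\mathrm{loc}}(\bU^\Phi)$. Along it the boundary terms converge, and the energy is lower semicontinuous. So the left side is upper semicontinuous in $\Phi$. By polarization and Laplace inversion, $\Phi\mapsto\bT^\Phi(\dd z)P^\Phi_\delta(z,\dd y)$ is Borel. Disintegration then gives a jointly measurable kernel, which we take to be the continuous one for immersions. Its values on $\bT^\Phi$-null sets do not affect Theorem \ref{theorem:global}, by the first bound in Proposition \ref{prop:anosov}.

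The last lemma needs no bound on the inverse Jacobian, because the particle can always leave the interface vertically.

\begin{lemma}\label{lemma:gap}
If $\|\Phi\|_{\sC^1}\leq R$ and $A(\Phi)>0$, then $\int(g-\bar g)^2J^\Phi\dd\Sigma\leq C_R\mathcal Q^\Phi(g)$ for all $g$.
\end{lemma}
\begin{proof}
Choose $r_0<1$ with $\chi\geq\frac12$ on $[r_0,1]$, and let $u$ be an extension of $g$. The points of $\bU$ at distance at least $r_0$ from $M$ form a connected smooth domain. On it, $\mathsf g^\Phi$ is comparable to the Euclidean metric, with constants depending only on $R$. By the trace and Poincar\'e inequalities, there is a number $u_0$ with
\begin{align*}
\int_M(u(y,r_0)-u_0)^2\,\Sigma(\dd y)\leq C_R\cE^\Phi(u,u).
\end{align*}
Since $\fh^\Phi\leq C_R\fh^{\mathrm{Id}}$, the horizontal part of \eqref{eq:metric} dominates $c_R\fh^\Phi$. So the volume density on the collar is at least $c_RJ^\Phi(y)$. Also $|\nabla u|^2\geq(\partial_ru)^2$. Hence
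\begin{align*}
\int_M(g(y)-u(y,r_0))^2J^\Phi\dd\Sigma\leq\int_M\int_0^{r_0}(\partial_ru)^2J^\Phi\,\dd r\,\dd\Sigma\leq C_R\cE^\Phi(u,u).
\end{align*}
As $J^\Phi\leq C_R$, the two displays give $\int(g-u_0)^2J^\Phi\dd\Sigma\leq C_R\cE^\Phi(u,u)$. The left side decreases if we replace $u_0$ by $\bar g$. Now take the infimum over $u$.
\end{proof}

\end{document}
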